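# Directed distances and condensation of geodesics in bosonic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the length of the shortest directed path from a generic node to the origin of the bosonic (Bianconi–Barabási) network with $m\ge2$ links per node. At every temperature above the condensation temperature $T_c$, this length is asymptotic to an explicit multiple of $\log n$. When low energies are sufficiently rare, there is a second transition at a temperature $T_*>T_c$. Above $T_*$, geodesics make no macroscopic jump. Between $T_c$ and $T_*$, every geodesic jumps from a node of label $n^{\rho+o(1)}$ to a hub of polylogarithmic label. In this phase we find the distance up to bounded fluctuations. Its expansion contains every iterated logarithm of $n$ and a multiple of $\log^*n$.

---

Preferential attachment [1] is a basic mechanism for the growth of scale-free networks. When nodes carry random energies, it leads to the bosonic network [2], whose links condense on the lowest energies below a temperature $T_c$. The transition was proved in [3,4]. The work [5] showed, for trees, that the largest hubs are born at a logarithmic time of the continuous-time embedding.

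Bianconi [6] studied the directed distance from the origin in this network. At $T=\infty$, a mean-field average over all directed paths gave $(m/2)\log n$. At finite temperature, simulations suggested $a(\beta)\log n$, with $a(\beta)$ undetermined.

Much is now known about depths in attachment trees [7] and about undirected distances without fitness [8]. For shortest directed paths with $m\ge2$, the closest result is that of Devroye and Janson [9]. They found the leading order under uniform attachment and raised the question for preferential attachment (see also [10]). We know of no corresponding theorem with fitness.

In this paper we obtain the leading order for every $T>T_c$, locate a new transition, and compute the distance up to $O(1)$ in the new phase. The transition is related to the one-big-jump regime of branching random walks, found by Barral, Hu and Madaule [11]. There the jump produces a single logarithmic correction. Here it must land on an old node that is both very fit and close to the origin. Finding that node poses the same problem on an exponentially smaller scale, and this produces a tower of corrections.

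## A. Distances from the origin above the condensation temperature

Fix $m\ge2$. The fitnesses $f_j=e^{-\beta\epsilon_j}$, where $\beta=1/T$, are independent copies of a variable $f\in(0,1]$ with essential supremum 1. Node 1 is the origin. Each node $n\ge2$ sends $m$ links, one after another, and multiple links are allowed. A link goes to $j<n$ with probability proportional to $f_jk_j$, where $k_j$ is $m$ plus the number of links received so far.

Let $D_j$ be the length of a shortest directed path, or *geodesic*, from $j$ to the origin. A generic node $U$ is an independent uniform element of $\{1,\dots,n\}$.

For $s\ge1$ put
$$\phi(s)=E\frac{f}{s-f},\qquad b_s=\log(m\phi(s)),\qquad \mu_s=-\frac{\phi'(s)}{\phi(s)} .$$
We assume throughout that $1<\phi(1)\le\infty$, which is the condition $T>T_c$. Let $\lambda>1$ solve $\phi(\lambda)=1$, and set
$$\gamma=\max_{1\le s\le\lambda}\frac{\lambda-s}{b_s}. \tag{1}$$
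The derivative of this ratio has the sign of $(\lambda-s)\mu_s-b_s$, which decreases strictly because $\log\phi$ is strictly convex. So the maximizer $s_*\in[1,\lambda)$ is unique.

**Theorem 1.** *In probability, $D_U/\log n\to\gamma/\lambda$. If $s_*>1$, the maximum of $\log(j/i)$ over all links $j\to i$ on geodesics from $U$ is $o(\log n)$ in probability.*

At $T=\infty$ the limit is $\sigma/2$, where $\sigma\in(0,1)$ solves $(me/\sigma)^\sigma=e$ and is the constant of [9]. For $m=2$ this is $0.1866\ldots$, well below the path average $m/2$ of [6].

We now describe the new phase. Write $b=b_1$ and $\mu=\mu_1$. Assume that, for some $\alpha>2$ and $c_f,\delta_0>0$,
$$P(1-f\le y)=c_f\,y^\alpha\big(1+O(y^{\delta_0})\big)\quad(y\to0),\qquad \rho:=1-\frac{(\lambda-1)\mu}{b}>0. \tag{2}$$
Then $s_*=1$ and $\gamma=(\lambda-1)/b$. Define
$$c_\nu=\frac{c_f\,\Gamma(\alpha+1)}{\phi(1)},\qquad \Lambda_0=\frac{c_\nu\,[(\lambda/\rho)^{\alpha-1}-1]}{(\alpha-1)(\alpha-2)(b+\mu)},\qquad \Lambda=\alpha^{2-\alpha}\Lambda_0 .$$
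Let $\log_k$ be the $k$-fold logarithm and $\log^*n=\min\{k:\log_kn<1\}$.

**Theorem 2.** *Under (2),*
$$bD_U=\Big(1-\frac1\lambda\Big)\log n+\alpha\log_2n+(\alpha-2)\sum_{k=3}^{\log^*n}\log_kn-(\log\Lambda)\log^*n+O_P(1), \tag{3}$$
*where $O_P(1)$ denotes a tight sequence.*

**Theorem 3.** *Under (2), for every $\varepsilon>0$ there is $A$ such that the following holds with probability at least $1-\varepsilon$ for large $n$. Every geodesic from $U$ contains a link $j\to i$ with*
$$n^{\rho-\varepsilon}\le j\le n^{\rho+\varepsilon},\qquad i\le(\log n)^A,\qquad 1-f_i\le A/\log n ,$$
*and all its other links $j'\to i'$ satisfy $j'/i'\le n^\varepsilon$.*

Section F shows that, for the power-law energy densities of [6] with exponent $\theta>1$, condition (2) holds exactly on an interval $T_c<T<T_*$.

## B. Directed paths in continuous time

We use the embedding of [12], as in [5]. Give node $j$ an independent Gamma$(m,1)$ variable $\xi_j$. After its birth time $\tau_j$, the node receives links according to a Poisson process of rate
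$$w_j(t)=\xi_jf_je^{f_j(t-\tau_j)} .$$
Set $\tau_1=0$. Successive groups of $m$ links are assigned to nodes $2,3,\dots$, and each node is born at the time of its last link. By Kendall's representation [13], $k_j$ is a Yule process of rate $f_j$ started from $m$. So this construction gives the network above. It does not explode, since $f\le1$.

Let $W(t)$ be the sum of $w_j(t)$ over nodes born by time $t$, and let $W_\ell(t)$ be the part with $D_j\le\ell$. Both are nondecreasing. The *age* of a link is the time from the birth of its target to its creation.

We use two independence properties.

* Let $\mathcal G_j$ be generated by the marks $(f_i,\xi_i)$ and the Poisson processes of the nodes $i\le j$. Then $\tau_j$, the links of $j$, their ages and $D_j$ are $\mathcal G_{j-1}$-measurable.
* Let $\mathcal E$ be generated by all marks and all link times. The rates do not depend on past targets. So, given $\mathcal E$, the targets are independent, with probabilities $w_j/W$. This parallels the Pólya representation [14] at $T=\infty$.

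Put $K(v)=mE[fe^{fv}]$. The function $e^{-v}K(v)$ is nonincreasing, at most $m$, and equal to $e^{-o(v)}$. When $\phi(s)<\infty$,
$$\nu_s(v)=e^{-b_s-sv}K(v)$$
is a bounded, nonincreasing probability density with mean $\mu_s$. Let $R_\ell=X_1+\dots+X_\ell$ be an auxiliary random walk with this step density.

**Lemma 1.** *Almost surely, $W(t)\asymp e^{\lambda t}$ on $[0,\infty)$ and $\tau_n=\lambda^{-1}\log n+O(1)$.*

*Proof.* Let $V=\sum_jw_j/(\lambda-f_j)$, so that $V\asymp W$. Let $J(t)<m$ count the links whose node is not yet born. Between links, $V'=\lambda V-W$. At a link, $V+J$ makes a jump of bounded second moment, whose mean is 1 because $\phi(\lambda)=1$. Hence
$$e^{-\lambda t}(V+J)(t)+\lambda\int_0^te^{-\lambda u}J(u)\,du$$
is a martingale whose bracket grows at rate at most $Ce^{-2\lambda t}V(t)$. Consequently $e^{-\lambda t}V(t)$ converges to a finite limit.

Given the history up to $t$, the remaining martingale increment has variance at most $Ce^{-2\lambda t}(V(t)+m)$. By Chebyshev's inequality, the conditional probability that the limit vanishes is at most $C(V(t)+m)/(V(t)-m)^2$ once $V(t)>m$. This tends to zero, since $w_1(t)\to\infty$.

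Finally, the number of links is a unit Poisson process evaluated at $\int_0^tW$. This gives the claim on $\tau_n$. ∎

The next lemma is a many-to-one formula.

**Lemma 2.** *Sum over directed paths of length $\ell$ that end at $i$, listing their ages $v_1,\dots,v_\ell$ starting from $i$. For $G\ge0$,*
$$E\Big[\sum G(v_1,\dots,v_\ell)\,\Big|\,\mathcal G_{i-1}\Big]=\int G\prod_hK(v_h)\,dv_h=e^{b_s\ell}E\big[e^{sR_\ell}G(X_1,\dots,X_\ell)\big].$$
*Imposing $f_i\in F$ replaces $K(v_1)$ by $mE[fe^{fv_1};f\in F]$.*

*Proof.* Extend a path that starts at $j$ by each link received by $j$. Given $\mathcal G_{j-1}$, the ages of these links have mean density $K$, and each link belongs to exactly one later node. Induct on $\ell$. ∎

A path from $j$ to $i$ satisfies $\tau_j\ge\tau_i+\sum_hv_h$. Lemma 2 therefore gives upper bounds for nonincreasing functions of $\tau_j$.

**Lemma 3.** *Let $\ell(t)\ge0$ be deterministic, integer-valued and nondecreasing, with $\liminf e^{-\lambda t}W_{\ell(t)}(t)>0$ almost surely. Then*
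$$P\big(D_U>\ell(\lambda^{-1}\log n+B)+d\big)\to0\quad\text{as }B,d\to\infty,\text{ uniformly in }n.$$

*Proof.* Put $t=\lambda^{-1}\log n+B$ and $\ell=\ell(t)$. Let $A_j$ be the event that $W_\ell\ge\eta W$ just before every link of nodes $2,\dots,j$. By Lemma 1 and monotonicity, $P(A_n)\to1$ uniformly as $B\to\infty$ and $\eta\to0$. The event $A_j$ is determined by $\mathcal E$ and the links of the nodes before $j$.

Let $p_d(j)=P(D_j>\ell+d,\ A_j\mid\mathcal E)$. If $D_j>\ell+d+1$, the first link of $j$ goes to distance greater than $\ell+d$, and its second link goes to distance greater than $\ell$. Conditional independence gives
$$p_{d+1}(j)\le(1-\eta)\max_{i<j}p_d(i).$$
Since $p_d(1)=0$, it follows that $p_d(j)\le(1-\eta)^d$. ∎

## C. Growth of the neighborhoods of the origin

We bound $W_{\ell+1}$ from below in terms of $W_\ell$. The resulting inequality describes a front with a cutoff, in the spirit of [15].

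**Lemma 4.** *Almost surely there is $C_0<\infty$ such that the following holds for all large integers $L$. Let $\ell\le L^2$, $v\le e^L$ and $0\le u_1<u_2\le\min(L,v-L^{-2})$. Let $w$ be measurable with $0\le w\le W_\ell$. Then the nodes born in $(u_1,u_2+L^{-2}]$ contribute to $W_{\ell+1}(v)$ at least*
$$\int_{u_1}^{u_2}K(v-u)\Big[(1-L^{-2})\,w(u)\big(1-C_0e^{-\lambda u}w(u)\big)_+-Q\Big]_+du,\qquad Q=\frac{L^{13}e^v}{K(v)} .$$

*Proof.* Let $h=L^{-3}$ and $I=(u,u+h]$, with $u\in h\mathbb Z\cap[0,L+1]$. Put
$$w^*=\min\Big(W_\ell(u),\frac{W(u)}{2m}\Big),\qquad \psi=w^*\Big(1-\frac{mw^*}{W(u)}\Big).$$
Thus $\psi$ is the maximum of $w(1-mw/W(u))$ over $0\le w\le W_\ell(u)$.

*Number of new nodes.* After time $u$, mark each link into $\{D\le\ell\}$ with probability $w^*/W_\ell$. The marked links form a Poisson process of rate $w^*$. Call a marked link lost if the next marked link belongs to the same node. Given the past, this has probability at most $mw^*/W(u)$.

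Suppose $\psi\ge L^{12}$, and put $N=\lfloor(1-h)hw^*\rfloor$. By Chernoff bounds, with conditional probability $1-O(e^{-cL^3})$, at least $N$ marked links fall in $I$ and at most $N(mw^*/W(u)+h)$ of the first $N$ are lost. The others belong to distinct nodes, all but at most one of which are born in $I$. So at least $(1-4h)h\psi$ nodes with $D\le\ell+1$ are born in $I$.

*Their marks.* List the nodes born after $u$ with $D\le\ell+1$. Membership of $j$ in this list is $\mathcal G_{j-1}$-measurable, so the marks on the list are i.i.d. For a fixed age $a$, the variables $Y=\xi fe^{fa}$ have mean $K(a)$ and second moment at most $(m+1)e^aK(a)$.

For $\vartheta\ge0$ we have $Ee^{-\vartheta Y}\le\exp(-\vartheta EY+\vartheta^2EY^2/2)$. Take $\vartheta=hEY/EY^2$ and apply the maximal inequality to the corresponding supermartingale. With probability $1-e^{-cL^3}$,
$$Y_1+\dots+Y_N\ge(1-h)NK(a)\qquad\text{for all }N\ge L^9e^a/K(a).$$

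*Conclusion.* There are $e^{O(L)}$ choices of $\ell$, $u$ and $a\in h\mathbb Z\cap[0,e^L]$. By Borel–Cantelli, both estimates hold for all of them when $L$ is large.

Let $a$ be the largest grid point not exceeding $v-u-h$. If $\psi\ge Q$, the nodes born in $I$ contribute at least $(1-5h)h\psi K(a)$. For $u'\in(u-h,u]$ we have $K(v-u')\le e^{3h}K(a)$. By Lemma 1, we also have $\psi\ge w(u')(1-C_0e^{-\lambda u'}w(u'))_+$. The contribution of $I$ therefore exceeds the integral of the claimed integrand over $I-h$. Sum over the intervals for which $I-h$ meets $(u_1,u_2]$. ∎

Fix $s\in[1,\lambda)$ with $\phi(s)<\infty$, and define
$$y_i(v)=e^{-b_si-sv}W_i(v),\qquad \Sigma_\ell=\sum_{h=1}^\ell e^{-b_sh+(\lambda-s)R_h}.$$
If $(\lambda-s)\mu_s<b_s$, the law of large numbers gives $\Sigma_\infty<\infty$ almost surely.

**Lemma 5.** *Fix $\omega\in(0,1)$. Almost surely, the following holds for large $t$ and $\ell=O(t)$. Suppose the nodes born by time $\omega t$ contribute at least $g_i(v)\ge0$ to $y_i(v)$, for $0\le i\le\ell$ and $v\in[\omega t,t]$. Suppose $\sum_i\sup g_i\le\bar y$, and put $\eta=\bar y\,e^{b_s\ell-(\lambda-s)t}$. Then*
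$$y_\ell(t)\ge E\Big[(1-C_0\eta\Sigma_\ell)_+\sum_{i=0}^\ell g_{\ell-i}(t-R_i);\ R_\ell\le(1-\omega)t\Big]-O(\bar y/t)-e^{-s\omega t+o(t)},$$
*where the expectation is over the auxiliary walk only.*

*Proof.* Take $L=\lceil t\rceil$, so that $Q\le e^{o(t)}$ uniformly. Put
$$\Theta_i(u)=(1-L^{-2})\big(1-C_0\bar ye^{b_si-(\lambda-s)u}\big)_+ .$$
Define $Y_0=g_0$ and
$$Y_{i+1}(v)=g_{i+1}(v)+\int_{\omega t}^{v-L^{-2}}\nu_s(v-u)\Theta_i(u)Y_i(u)\,du,$$
where an empty range contributes zero. Then $Y_i\le\bar y$.

With $e_t=Q(L,t)e^{-s\omega t}$, we claim that $y_i\ge Y_i-ie_t$. This follows by induction, applying Lemma 4 to $w(u)=e^{b_si+su}(Y_i(u)-ie_t)_+$.

Now expand $Y_\ell(t)$ along the walk. Each product of factors $\Theta$ is at least $(1-C_0\eta\Sigma_\ell)_+-O(1/t)$. The probability that some step is shorter than $L^{-2}$ is $O(1/t)$. ∎

## D. Logarithmic growth of the distance

We prove Theorem 1. Put $t=\lambda^{-1}\log n+B$, so that $\tau_n\le t$ with probability close to one when $B$ is large.

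*Lower bound.* Lemma 2 with $s=s_*$ gives
$$E\#\{j:\tau_j\le t,\ D_j\le\ell\}\le Ce^{b_s\ell+st}.$$
For $\ell\le(\gamma-\varepsilon)t$, this is $o(n)$.

*Upper bound.* Take $s\in(s_*,\lambda)$ and let
$$r_s=\frac{\lambda-1}{b_s+(s-1)\mu_s}.$$
The inequality $(\lambda-s)\mu_s<b_s$ gives $r_s\mu_s<1$. Also $\limsup_{s\downarrow s_*}r_s\le\gamma$. Indeed, if $s_*>1$ then $b_{s_*}=(\lambda-s_*)\mu_{s_*}$, and if $s_*=1$ we use $r_s\le(\lambda-1)/b_s$.

Choose $r>r_s$ so close to $r_s$ that
$$\varepsilon:=(r-r_s)\big(b_s+(s-1)\mu_s\big)<\omega_0:=1-r\mu_s .$$
Choose $\eta>0$ with $P(C_0\eta\Sigma_\infty\le\frac12)\ge\frac34$. Set $\ell=\lceil rt\rceil$ and
$$\bar y=\eta e^{(\lambda-s)t-b_s\ell}\asymp e^{-[(s-1)\omega_0+\varepsilon]t}.$$
Fix a node $j$ with $f_j>1-\varepsilon/2$. Apply Lemma 5 with the single source
$$g_{D_j}(v)=\min\big(\bar y,\ e^{-b_sD_j-sv}w_j(v)\big)$$
and with $\omega<\omega_0$ such that $s\omega>(s-1)\omega_0+\varepsilon$.

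With probability tending to one, $t-R_{\ell-D_j}=(\omega_0+o(1))t$, and there the source equals $\bar y$. Hence $y_\ell(t)\ge\bar y/4$ for large $t$, that is, $W_{\lceil rt\rceil}(t)\ge\eta e^{\lambda t}/4$. Lemma 3 completes the upper bound.

*Absence of long jumps.* Let $s=s_*>1$. Then $P(X_1\ge\varepsilon t)\le Ce^{-(s-1)\varepsilon t}$. Consider paths to the origin of length at most $(\gamma+\varepsilon')t$ that start at a node born by time $t$ and contain an age of at least $\varepsilon t$. By Lemma 2, their expected number is at most
$$Ct\,e^{\lambda t+\varepsilon'b_st-(s-1)\varepsilon t},$$
which is $o(n)$ for small $\varepsilon'$. By Lemma 1, a link $j\to i$ of age $v$ has $\log(j/i)=\lambda v+O(1)$. ∎

## E. Distances in the intermediate phase

Assume (2), take $s=1$, and write $\nu=\nu_1$ and $\bar\nu(v)=\int_v^\infty\nu$. Below, $\delta>0$ is a sufficiently small constant. From (2),
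$$\nu(v)=c_\nu v^{-\alpha}(1+O(v^{-\delta})).$$
Fix $1<q<\min(2,\alpha-1)$. The bound $E|R_i-i\mu|^q\le2iE|X_1-\mu|^q$ of [16] and Doob's inequality give
$$P\Big(\max_{i\le Ct}|R_i-i\mu|>t^{1-2\delta}\Big)=O(t^{-\delta}). \tag{4}$$

The constant $\Lambda_0$ arises from the sum
$$\sum_{\ell\ge0}\bar\nu\big(\max(z-b\ell,\ell/\gamma)-\mu\ell\big)=\Lambda_0z^{2-\alpha}(1+O(z^{-\delta})). \tag{5}$$
To check it, compare with an integral over $r=\ell/z$, split at $r=\gamma/\lambda$. The two parts are $c_\nu z^{2-\alpha}/(\alpha-1)$ times
$$\frac{(\lambda/\rho)^{\alpha-2}-1}{(\alpha-2)(b+\mu)}\qquad\text{and}\qquad\frac{\gamma(\lambda/\rho)^{\alpha-2}}{(\alpha-2)\rho}.$$
Adding them and using $\gamma(b+\mu)=\lambda-\rho$ gives (5).

Define $\kappa(t)=t^{\log\Lambda}$ on $[1,e]$, and
$$\kappa(t)=\Lambda(\log t)^{2-\alpha}\kappa(\log t)\qquad(t\ge e). \tag{6}$$
The function $G=t\kappa'/\kappa$ satisfies $G(t)=(2-\alpha+G(\log t))/\log t$ almost everywhere. It is therefore bounded, and then $O(1/\log t)$. Thus
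$$|\log\kappa(t')-\log\kappa(t)|\le C|\log_2t'-\log_2t|\qquad(t,t'\ge e). \tag{7}$$
In particular $\kappa(t)=(\log t)^{O(1)}$, and $\kappa(t)\to0$ by (6). Writing $\hat H(z)=\Lambda_0z^{2-\alpha}\kappa(z)$, we also get
$$\hat H(Z)=\kappa(t)\big(1+O(1/\log_2t)\big)\quad\text{if }Z=\alpha\log t+O(\log_2t). \tag{8}$$

For large $t$ let
$$\ell(t)=\Big\lfloor\frac{(\lambda-1)t+\alpha\log t-\log\kappa(t)}{b}\Big\rfloor,\quad\text{so that}\quad e^{b\ell(t)+t}\,t^{-\alpha}\kappa(t)\asymp e^{\lambda t}. \tag{9}$$
This function is eventually nondecreasing, and we set it to zero for small $t$. Iterating (6) shows that $b\ell(\lambda^{-1}\log n+O(1))$ equals the deterministic part of (3) up to $O(1)$. It remains to compare $D_U$ with $\ell(t)$.

### 1. Lower bound

Put $z_j=bD_j+\tau_j$. Lemma 2 gives $E\sum_{D_j=\ell}e^{-z_j}\le1$. Consider the conditions
$$j\le Be^{\lambda\tau_j},\qquad (1-f_j)^\alpha\ge B^{-1}e^{-z_j}(1+z_j)^{-2}. \tag{10}$$
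Since $f_j$ is independent of $\mathcal G_{j-1}$, the expected number of violations of the second condition is at most $CB^{-1}\sum_\ell(1+b\ell)^{-2}$. With Lemma 1, this shows that (10) holds for all $j$ with probability tending to one as $B\to\infty$.

Fix $B$; constants may now depend on it. Let $\chi_j$ indicate that the first condition holds up to $j$ and the second holds up to $j-1$. It is $\mathcal G_{j-1}$-measurable. Define
$$H(z)=E\sum_j\chi_je^{-z_j}\mathbf 1\{z_j\ge z\},$$
and let $H_\ell(z)$ be the part with $D_j<\ell$. We will show that $H\le C\hat H$.

**Decomposition at a long link.** Let $\sigma$ be large and $\mu\ell\le(1-\rho/2)\sigma$. Let $\varphi$ be nonincreasing, with $0\le\tilde\varphi(y):=e^y\varphi(y)\le e^{-(\sigma-y)_+}$. Put $\zeta(\sigma)=\alpha\log\sigma-(2\alpha+3)\log_2\sigma$. For a small constant $\varepsilon_0>0$, we claim that
$$
E\sum_{D_j=\ell}\chi_je^{-b\ell}\varphi(\tau_j)\le O(\sigma^{-\alpha-1})+E\!\!\sum_{\substack{D_i<\ell\\ z_i\ge\zeta(\sigma)}}\!\!\chi_ie^{-z_i}\int_{\varepsilon_0\sigma}^\infty\nu(v)\,\tilde\varphi(\tau_i+v+R_{\ell-D_i-1})\,dv , \tag{11}
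$$
where the walk is independent of the network.

First consider geodesics whose ages are all below $\varepsilon_0\sigma$. We use the Fuk–Nagaev truncation [17]. Let $\vartheta=2(\alpha+1)\log\sigma/(\rho\sigma)$. Since $e^y\le1+y+y^qe^y$ for $y\ge0$,
$$E[e^{\vartheta X_1};X_1<\varepsilon_0\sigma]\le1+\vartheta\mu+\vartheta^qe^{\vartheta\varepsilon_0\sigma}EX_1^q=1+\vartheta\mu+o(1/\sigma)$$
when $\varepsilon_0$ is small. Also $\tilde\varphi(y)\le e^{-\vartheta(\sigma-y)}$. By Lemma 2, these geodesics contribute at most $Ce^{-\vartheta(\sigma-\mu\ell)}\le C\sigma^{-\alpha-1}$.

Any other geodesic has a link of age $v\ge\varepsilon_0\sigma$ into some node $i$. Its portion from $j$ to $i$ has length $\ell-D_i$, and $\chi_j\le\chi_i$. Lemma 2, applied at $i$, gives the summand in (11).

If $z_i<\zeta(\sigma)$, then $\chi_j=1$ forces $1-f_i\ge(\log\sigma)^2/\sigma$. These nodes contribute at most $C\ell\sigma e^{-\varepsilon_0(\log\sigma)^2}$. This proves (11).

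**Recursion for $H$.** Let
$$M(\ell,\sigma)=E\sum_{D_j=\ell}\chi_je^{-z_j}\mathbf 1\{\tau_j\ge\sigma\}.$$
Using (11) with $\varphi(y)=e^{-\max(y,\sigma)}$, we find
$$M(\ell,\sigma)\le C\sigma^{1-\alpha}(H_\ell(0)+1). \tag{12}$$
The first condition in (10) gives $\sum_{\tau_j\le u}\chi_je^{-\tau_j}\le Ce^{(\lambda-1)u}$. Hence
$$\sum_{D_j=\ell}\chi_je^{-z_j}\mathbf 1\{\tau_j<\ell/\gamma-\sqrt\ell\}\le Ce^{-(\lambda-1)\sqrt\ell}. \tag{13}$$
Together, these bounds give $H_{\ell+1}(0)-H_\ell(0)\le C\ell^{1-\alpha}(H_\ell(0)+1)$ for large $\ell$. Since $\alpha>2$, we conclude that $H(0)<\infty$.

For large $z$, put $\sigma_\ell=\max(z-b\ell,\ \ell/\gamma-\sqrt\ell)$. Then $\sigma_\ell\ge c(z+\ell)$ and $\mu\ell\le(1-\rho/2)\sigma_\ell$. A node with $D_j=\ell$, $z_j\ge z$ and $\tau_j<\sigma_\ell$ is covered by (13), and it has $\ell\ge\gamma z/\lambda$. Therefore
$$H(z)\le\sum_\ell M(\ell,\sigma_\ell)+O(e^{-c\sqrt z}). \tag{14}$$
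By (12), this already gives $H(z)\le Cz^{2-\alpha}$.

We can now sharpen (12). In (11), the nodes with $\tau_i>\sigma^{1-2\delta}$ contribute at most
$$C\sigma^{1-\alpha}H(\sigma^{1-2\delta})=O(\sigma^{1-\alpha-\delta}).$$
For the other nodes, (4) shows that the expectation of $\tilde\varphi$ over the walk is at most $\mathbf 1\{v\ge\sigma-\mu\ell-3\sigma^{1-2\delta}\}+O(\sigma^{-\delta})$. Thus
$$M(\ell,\sigma)\le\bar\nu(\sigma-\mu\ell)H(\zeta(\sigma))+O(\sigma^{1-\alpha-\delta}).$$
Insert this in (14) and use (5). The shift by $\sqrt\ell$ costs only a factor $1+O(z^{-1/2})$, so
$$H(z)\le\Lambda_0z^{2-\alpha}\big[H(\zeta(cz))+O(z^{-\delta})\big].$$
By (8),
$$\frac{H(z)}{\hat H(z)}\le\Big(1+\frac C{\log_2z}\Big)\frac{H(\zeta(cz))}{\hat H(\zeta(cz))}+Cz^{-\delta/2}.$$
Iterate until the argument falls below a fixed large constant. The arguments form a tower, so both errors have uniformly bounded sums. Hence $H(z)\le C\hat H(z)$ for $z\ge1$.

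**Counting nodes.** Apply (11) with $\sigma=t$ and $\varphi(y)=e^{-t}\mathbf 1\{y\le t\}$. Here $\int\tilde\varphi\le1$ and $\nu(v)\le Ct^{-\alpha}$. Using (8), we obtain, for $\ell\le\ell(t)+O(1)$,
$$E\sum_{D_j=\ell}\chi_j\mathbf 1\{\tau_j\le t\}\le Ce^{b\ell+t}\,t^{-\alpha}\kappa(t). \tag{15}$$
By (9), the sum over $\ell\le\ell(t)-d$ is at most $Ce^{-bd}e^{\lambda t}$. Take $t=\lambda^{-1}\log n+B$, and let $d\to\infty$ and then $B\to\infty$. This proves the lower bound in (3).

### 2. Upper bound

We work on the almost sure event of Lemmas 1, 4 and 5. Constants may depend on the realization. Put
$$\mathcal I(t)=\{i\in\mathbb N:\ t^{1-\delta}\le i\le\gamma t-t^{1-\delta}\},\qquad r(t)=\min\Big\{1,\ \min_{i\in\mathcal I(t)}\frac{y_i(t)}{\kappa(t)\nu(t-\mu i)}\Big\}.$$
We will show that $\liminf r(t)>0$.

**Passing from scale $\log t$ to scale $t$.** Consider functions $0\le\underline y_i(u)\le y_i(u)$, for $i\le(\log t)^3$ and $u\le(\log t)^2$. Call them *admissible* if, wherever they are nonzero,
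$$t^\alpha(\log t)^{27}\le e^{bi+u}\underline y_i(u)\le e^{\lambda u}/\log t .$$
Their *mass* is $\mathcal M=\sum_i\int\underline y_i$.

Set $\omega=\rho/2$ and apply Lemma 4 with $L=\lceil(\log t)^2\rceil$. The cutoff is $Q=O(t^\alpha(\log t)^{26})$. Since $\nu$ is nonincreasing, we obtain valid sources for Lemma 5:
$$g_{i+1}(v)=\Big(1-\frac C{\log t}\Big)\nu(v)\int\underline y_i(u)\,du,\qquad \bar y=\mathcal M\nu(\omega t). \tag{16}$$

Suppose $t^{-C}\le\mathcal M\le1$ and $\ell\in\mathcal I(t)$. Then $\eta\le Ce^{-bt^{1-\delta}}$. Outside the event in (4), we have
$$\Sigma_\ell\le\ell e^{(\lambda-1)t^{1-2\delta}},\qquad R_\ell\le(1-\omega)t,$$
and every nonzero source is evaluated at $t-\mu\ell+O(t^{1-2\delta})$. Lemma 5 therefore gives
$$y_\ell(t)\ge\Big(1-\frac C{\log t}\Big)\mathcal M\,\nu(t-\mu\ell). \tag{17}$$

**A first bound.** Let $A_1=(\alpha+2)/f_1$. Take $\underline y_0(u)=t^{\alpha+1}e^{-u}$ on $[A_1\log t,A_1\log t+1]$, and zero otherwise. The rate of the origin alone shows that this is admissible for large $t$. By (17), $r(t)\ge t^{-A_2}$ for some finite $A_2$ and all large $t$.

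**The sharp bound.** Let $r_t$ be the infimum of $r$ on $[(\alpha/\lambda)\log t,(\log t)^2]$. The first bound gives $r_t\ge(\log t)^{-2A_2}$. Put $Z=\alpha\log t+A_3\log_2t$, and take
$$\underline y_i(u)=r_t\,\kappa(u)\,\nu(u-\mu i)\quad\text{on}\quad\{i\in\mathcal I(u),\ bi+u\ge Z,\ u\le Z\log Z\}.$$
On this set $u\ge Z/\lambda$, so $\underline y_i\le y_i$. The lower admissibility bound holds when $A_3$ is large. The upper one follows from $bi+u\le\lambda u-bu^{1-\delta}$.

To compute the mass, note that (7) gives $\kappa(u)=\kappa(Z)(1+O(\log_2Z/\log Z))$ on this set. Summing and integrating $\nu(u-\mu i)$ over the larger set $u\ge\max(Z-bi,i/\gamma)$ gives exactly the sum (5). The omitted strips $i\notin\mathcal I(u)$ contribute $O(Z^{2-\alpha-\delta})$. The omitted tail $u>Z\log Z$ contributes $O((Z\log Z)^{2-\alpha})$. By (8),
$$\mathcal M=r_t\,\kappa(t)\big(1+O((\log_2t)^{-\delta})\big). \tag{18}$$

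Now (17) gives
$$r(t)\ge\big(1-C(\log_2t)^{-\delta}\big)r_t$$
for all $t$ beyond some large $t_0$. Induct over the intervals $[t_j,t_{j+1}]$, where $t_{j+1}=e^{\sqrt{t_j}}$. The product $\prod_j(1-C(\log_2t_j)^{-\delta})$ is positive, and the first bound starts the induction. Hence $\liminf r(t)>0$, and the mass (18) satisfies $\mathcal M\asymp\kappa(t)$.

**Reaching a positive fraction of the network.** Apply Lemma 5 once more, now with $\ell=\ell(t)$ and with the sources (16) multiplied by a small constant. By (9), $\eta$ is then at most a constant that we can make as small as we wish.

Since $\rho>0$, we have $\Sigma_\infty<\infty$. So, with probability at least $1/2$, the walk satisfies both $C_0\eta\Sigma_\infty\le1/2$ and $R_\ell\le(1-\omega)t$. On that event, the sum of the sources is at least $c\kappa(t)\nu(t)$. Therefore $y_{\ell(t)}(t)\ge c\kappa(t)t^{-\alpha}$, which by (9) means
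$$W_{\ell(t)}(t)\ge c\,e^{\lambda t}$$
for all large $t$. Lemma 3 gives the upper bound in (3), and Theorem 2 is proved. ∎

## F. Geodesics as a function of the temperature

*Proof of Theorem 3.* Take $t=\lambda^{-1}\log n+B$. Up to an event of small probability, we may assume (10), $\tau_n\le t$ and $|D_U-\ell(t)|\le d$.

Repeat the count (15), keeping track of the link of age $v\ge\varepsilon_0t$ into $i$. As in (11), geodesics without such a link, or with $z_i<\zeta(t)$, are negligible. Each of the following restrictions multiplies the bound (15) by a small factor.

* If $z_i>A\log t$, the factor is $O(A^{2-\alpha})$ for large $t$, because $H\le C\hat H$.
* If $1-f_i>A/t$, the factor is $O(e^{-A\varepsilon_0/2})$, because the restricted density is at most $e^{-A\varepsilon_0/2}\nu(\varepsilon_0t/2)$.
* If the ages after the long link satisfy $\max_h|R_h-h\mu|>\varepsilon t$, the factor is $o(1)$ by (4).
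* If $\tau_i+v+R_{\ell-D_i-1}<(1-\varepsilon)t$, the factor is $O(e^{-\varepsilon t})$.

For large $A$, it follows that with probability close to one no geodesic from $U$ falls into any of these classes. On the remaining geodesics, $\tau_i$ and $D_i$ are $O(A\log t)$, so
$$v=t-\mu\gamma t+O(\varepsilon t)=\rho t+O(\varepsilon t).$$
Every later age is $O(\varepsilon t)$. The total waiting time between the creation of these links and the births of their nodes is at most $\varepsilon t$. Lemma 1 converts these times into the stated labels, after adjusting $\varepsilon$ and $A$. ∎

We finally take the energy density $p(\epsilon)=(\theta+1)\epsilon^\theta$ on $(0,1)$ with $\theta>1$. The tail condition in (2) holds with $\alpha=\theta+1$ and $c_f=\beta^{-\alpha}$. Moreover,
$$b\rho=\log m-\Delta(\beta),\qquad \Delta(\beta)=(\lambda-1)\mu-\log\phi(1)=\int\nu_1\log\frac{\nu_1}{\nu_\lambda}.$$

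**Proposition.** *The equation $\Delta(1/T_*)=\log m$ has a unique solution $T_*\in(T_c,\infty)$. Condition (2) holds for $T_c<T<T_*$, and $s_*>1$ for $T>T_*$.*

*Proof.* As $\beta\uparrow\beta_c=1/T_c$, we have $\lambda\to1$ and $\phi(1)\to1$, so $\Delta\to0$. As $\beta\downarrow0$, we have $\lambda\to2$, $\mu\ge1/\beta$ and $\phi(1)=O(1/\beta)$, so $\Delta\to\infty$.

Let $\langle\epsilon\rangle_s$ be the mean energy under the weight $p(\epsilon)f/(s-f)^2$. Differentiating in $\beta$ gives $\lambda'=-\lambda\langle\epsilon\rangle_\lambda$ and $\partial_\beta\log\phi(1)=-\mu\langle\epsilon\rangle_1$. Hence
$$\Delta'=\mu\big(\langle\epsilon\rangle_1-\lambda\langle\epsilon\rangle_\lambda\big)+(\lambda-1)\mu' .$$
The ratio of the two weights, $((1-f)/(\lambda-f))^2$, increases with $\epsilon$. Thus $\langle\epsilon\rangle_\lambda\ge\langle\epsilon\rangle_1$.

Also, $\mu$ is the average of the decreasing function $1/(1-e^{-y})$ over $(0,\beta)$ with weight $y^\theta/(e^y-1)$. So $\mu'\le0$, and $\Delta'<0$. Finally, $\rho<0$ implies $s_*>1$ by the derivative test following (1). ∎

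In conclusion, the geodesics of the bosonic network can condense at a higher temperature than its links. The exponent $\rho$ of the long jump goes continuously from 0 at $T_*$ to 1 at $T_c$. Between these temperatures, Eq. (3) gives the directed distance up to bounded fluctuations. We have not treated $T\le T_c$, the lower-order terms for $T\ge T_*$, or the fermionic network of [6].
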